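\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\title[Homogeneous scalar fields with arbitrary potentials]{Collapse of homogeneous scalar fields with arbitrary self-interaction potentials: generic black hole formation and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the collapse of homogeneous scalar fields whose potential is an arbitrary $C^2$ function, with no condition on its growth, sign or critical points. For any number of fields, almost every contracting flat or open model becomes singular in finite time and forms a black hole. Almost every singular closed model forms a black hole too. We bound the rate of collapse from below by an integral test, which is exact for one field. For one field with potential bounded below, in a flat model, we also give a necessary and sufficient condition for the field to diverge monotonically instead of oscillating.
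\end{abstract}

\maketitle

\section{Introduction}

A self-interacting scalar field is one of the simplest sources for which the outcome of gravitational collapse is in doubt. Where its potential energy prevails, the strong energy condition fails. Even among homogeneous solutions, some contract forever, and some reach a singularity without forming a trapped surface \cite{G,GJ}. Cosmic censorship suggests that these solutions are exceptional. With time reversed, the same problem arises in cosmology, where one asks whether a typical universe begins with a big bang and has particle horizons.

On the side of collapse, Giamb\`o, Giannoni and Magli \cite[Theorems 4.12 and 5.1]{GGM} proved that almost every contracting flat model becomes singular in finite time and forms a black hole. They assume that the potential $V$ is bounded below, has isolated critical points of prescribed type, and is monotone near infinity. They also require that $u=V'/(2\sqrt3V)$ satisfy $\limsup|u|<1$ and $u'\to0$ at infinity. Corona and Giamb\`o \cite[Theorem 5.2]{CG} treat flat and open models in which $V$ is positive and monotone near infinity and $u$ has finite limits at $\pm\infty$, at least one of modulus less than $1$. Giamb\`o, Miritzis and Tzanni \cite{GMT} obtain generic singularity formation for several classes of negative potentials, again under conditions on $V'/V$.

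On the side of cosmology, Foster \cite{F1} showed that, for a class of potentials growing more slowly than $e^{2\sqrt3|\phi|}$, the generic solution behaves like a massless field near the singularity. Ringstr\"om \cite{R} has given a detailed picture of this regime, including anisotropic models. Handley et al.\ \cite{H} argue for kinetic dominance with a general potential, but assume that $\dot\phi$ stays away from zero. Steeper potentials behave differently. For the well $e^{\lambda\phi}+e^{-\lambda\phi}$ with large $\lambda$, Foster \cite{F2} found infinitely many oscillations, and still a singularity with particle horizons. He suggested that this is characteristic of steep wells in general.

The aim of this paper is to remove the hypotheses on the potential from the theorems of \cite{GGM}. We prove generic singularity and black hole formation for \emph{every} $V\in C^2(\R^n)$, also in the presence of spatial curvature and fluids (Theorems \ref{thm:main} and \ref{thm:bh}). In closed models, which may bounce, the statement concerns the solutions that are singular. If the scale factor $a$ tends to zero and $N=\ln(1/a)$, the Hubble function of almost every solution eventually satisfies
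\[
a^3|H|\ge\frac{\psi(N)}N,
\]
for any given nonincreasing $\psi$ with $\int^\infty\psi(N)^n\,\dd N/N<\infty$. For one field this test cannot be improved (Theorem \ref{thm:sharp}). The remaining conclusion of \cite[Theorem 4.12]{GGM}, that $|\dot\phi|\to\infty$, does depend on the potential. For $V$ bounded below, we show that it holds generically if and only if $Ve^{-2\sqrt3|\phi|}$ is bounded and integrable on a half-line (Theorem \ref{thm:field}).

The proof of genericity rests on the canonical measure of Gibbons, Hawking and Stewart \cite{GHS}. Gibbons and Turok \cite{GT} observed that this measure suppresses $N$ e-folds of inflation by a factor $e^{-3N}$, and Brehm \cite{B} used a volume argument to obtain particle horizons for almost every vacuum Bianchi VIII and IX solution. Our addition is a bound, independent of the potential, for the flux of the measure into the region where $a^3|H|$ is small.

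\section{Collapsing models and their phase space}\label{sec:models}

We consider the metrics
\begin{equation}\label{eq:g}
g=-\dd t^2+a^2(t)\Big[\frac{\dd r^2}{1-\kappa r^2}+r^2\dd\Omega^2\Big],\qquad\kappa\in\{-1,0,1\},
\end{equation}
coupled to $n$ scalar fields $\phi(t)\in\R^n$, in the units of \cite{GGM}. To treat several models at once, we fix a constant $k\ge0$ and set
\[
U(\phi,a)=V(\phi)+\sum_iR_i(\phi)\,a^{-3\gamma_i},\qquad\epsilon=|\dot\phi|^2+2U .
\]
The sum is finite and may be empty, $0<\gamma_i\le2$, the functions $V$ and $R_i$ are $C^2$, and $R_i\ge0$. With $H=\dot a/a$, the field equations are
\begin{subequations}\label{eq:efe}
\begin{align}
&3H^2+3k/a^2=\epsilon,\label{eq:con}\\
&\ddot\phi+3H\dot\phi+\nabla_\phi U=0,\\
&\dot H=-|\dot\phi|^2+\tfrac13a\,\partial_aU+k/a^2 .
\end{align}
\end{subequations}
In particular,
\begin{equation}\label{eq:ray}
\dot H\le-|\dot\phi|^2+k/a^2 .
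\end{equation}

\begin{rem}\label{rem:models}
The model of \cite{GGM} is the case $n=1$, $k=0$, $U=V$. Closed models have $k=1$. Open models have $k=0$ and a term $\frac32a^{-2}$ in $U$. A perfect fluid with pressure $(\gamma_i-1)$ times its density gives a term with constant $R_i$, and a nonconstant $R_i$ couples the fluid to the field as in \cite{GMT}.
\end{rem}

Put $v=a^3$ and $p=v\dot\phi$. Then \eqref{eq:efe} is the restriction to the level $\mathcal H=0$ of the Hamiltonian system
\[
\dot\phi=\partial_p\mathcal H,\qquad\dot p=-\partial_\phi\mathcal H,\qquad\dot H=\partial_v\mathcal H,\qquad\dot v=-\partial_H\mathcal H,
\]
where
\[
\mathcal H=\frac{|p|^2}{2v}+vU-\frac32kv^{1/3}-\frac32vH^2 .
\]
We discard the equilibria, which are static solutions. The rest of the level is a hypersurface $\mathcal C$, the space of initial data. By Liouville's theorem the local flow $\Phi_t$ preserves the measure $\mu$ on $\mathcal C$ given by surface area divided by $|\nabla\mathcal H|$. On $\mathcal C_-=\mathcal C\cap\{H<0\}$ we may use $(\phi,p,v)$ as coordinates, and
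\begin{equation}\label{eq:mu}
\dd\mu=\frac{\dd\phi\,\dd p\,\dd v}{3v|H|}.
\end{equation}

``Almost every'' refers to $\mu$. The exceptional sets in our theorems are invariant under the flow, which is transversal to each slice $\{a=a_0\}$ of $\mathcal C_-$. Hence they also meet each slice in a Lebesgue null set of values $(\phi(0),\dot\phi(0))$. This is the notion of genericity used in \cite{GGM}.

Let $[0,t_s)$ be the maximal forward interval of existence of a solution. We call the solution \emph{collapsing} if $t_s<\infty$, or if $k=0$ and $H<0$ at some time. For $k>0$ initial contraction is not enough: with a constant positive potential, an open set of contracting data bounces and then expands forever.

\begin{lem}\label{lem:cont}
Let $t_s<\infty$. If $k=0$ or $\inf a>0$, then $H\to-\infty$ as $t\to t_s$.
\end{lem}

\begin{proof}
In both cases \eqref{eq:ray} gives $\dot H+|\dot\phi|^2\le C$. So $H$ has a limit in $[-\infty,\infty)$. Suppose that the limit is finite. Then $\ln a$ is bounded and $\int_0^{t_s}|\dot\phi|^2\dd t<\infty$, so $\phi$ is bounded. By \eqref{eq:con}, $\dot\phi$ is bounded too. The solution stays in a compact set and extends past $t_s$, a contradiction.
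\end{proof}

The quantity we follow is
\[
Q=a^3\sqrt\epsilon=a^2\sqrt{3(\dot a^2+k)}=\sqrt{|p|^2+2G(\phi,v)},\qquad G=v^2U .
\]
It is constant for a free massless field. When $Q^2$ is differentiated along a solution, the terms containing $\nabla_\phi U$ cancel, and
\begin{equation}\label{eq:Qdot}
\frac{\dd}{\dd t}Q^2=2\,\partial_vG\;\dot v=6vH\,\partial_vG .
\end{equation}
To allow for bounces, we also set $\dot a_-=\max(-\dot a,0)$ and
\[
Z=a^2\sqrt{3(\dot a_-^2+k)} .
\]
Thus $Z=Q$ on $\mathcal C_-$. The next estimate is the main tool of the paper. Here $\omega_n$ is the volume of the unit ball of $\R^n$.

\begin{lem}\label{lem:flux}
Let $E\subset\mathcal C$ be a Borel set in which no solution spends a total time greater than $T$, and let $\eta,L>0$. Let $B$ be the set of data in $E$ for which there is $t_1\in(0,t_s)$ with
\[
Z(0)\ge2\eta,\qquad Z(t_1)\le\eta,\qquad|\phi|\le L\ \text{ on }[0,t_1].
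\]
Then $B$ has outer measure at most $T\omega_n^2(2\eta L)^n$.
\end{lem}

\begin{proof}
Define $f$ on $\mathcal C$ to be $\max(-\dot Q,0)$ at the points where $H<0$, $|\phi|\le L$ and $\eta<Q<2\eta$, and to be zero elsewhere.

We first integrate $f$. Regard $Q$ as a function of $(\phi,p,v)$. By \eqref{eq:Qdot} we have $-\dot Q=3v|H|\,\partial_vQ$ on $\mathcal C_-$. So \eqref{eq:mu} gives
\begin{equation}\label{eq:intf}
\int f\,\dd\mu\le\int_{|\phi|\le L}\dd\phi\int\dd p\int_{\{\eta<Q<2\eta\}}\max(\partial_vQ,0)\,\dd v .
\end{equation}
Now
\begin{equation}\label{eq:Gv}
\partial_vG=v\Big(2V+\sum_i(2-\gamma_i)R_iv^{-\gamma_i}\Big).
\end{equation}
The expression in brackets is nonincreasing in $v$ and is at most $2U$. Hence, for fixed $\phi$, the set where $\partial_vG>0$ is an interval, and $G>0$ on it. On this interval $Q$ increases with $v$ and exceeds $|p|$. The innermost integral in \eqref{eq:intf} is therefore at most $\eta$, and it vanishes unless $|p|<2\eta$. Thus
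\[
\int f\,\dd\mu\le\eta\,\omega_n^2(2\eta L)^n .
\]

Along a solution, $Z^2$ is $C^1$, with nonnegative derivative wherever $H\ge0$. So $Z$ can decrease only in $\mathcal C_-$, where it equals $Q$. For $z\in B$ it decreases across the whole of $(\eta,2\eta)$ while $|\phi|\le L$. Consequently $\int_0^{t_s}f(\Phi_tz)\,\dd t\ge\eta$. By the invariance of $\mu$ and Tonelli's theorem,
\[
\int_E\int_0^{t_s(z)}f(\Phi_tz)\,\dd t\,\dd\mu(z)=\int f(y)\,\big|\{t\ge0:\Phi_{-t}y\in E\}\big|\,\dd\mu(y)\le T\int f\,\dd\mu .
\]
The claim follows from Markov's inequality.
\end{proof}

\section{Qualitative analysis of the collapsing models}\label{sec:collapse}

We begin with solutions that contract monotonically. Let $\mathcal M$ be the set of data for which $H<0$ and $\dot a^2\ge k$ on all of $[0,t_s)$. If $k=0$, then $\mathcal M=\mathcal C_-$ by \eqref{eq:ray}. Along these solutions $N=\ln(1/a)$ can be used as a time variable. Throughout, $\psi:[1,\infty)\to(0,\infty)$ is a nonincreasing function, and we consider the condition
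\begin{equation}\label{eq:test}
\int_1^\infty\psi(N)^n\,\frac{\dd N}N<\infty .
\end{equation}
It is equivalent to $\sum_m\psi(2^m)^n<\infty$.

\begin{rem}\label{rem:upper}
If $V$ is bounded below, then $Q$ is bounded along every solution in $\mathcal M$. Indeed, $\partial_vG\ge-Cv$ by \eqref{eq:Gv}, so \eqref{eq:Qdot} gives $Q^2\le Q(0)^2+Cv(0)^2$.
\end{rem}

\begin{prop}\label{prop:rate}
Assume \eqref{eq:test}. For almost every datum in $\mathcal M$ such that $a\to0$, we have $Q\ge\psi(N)/N$ for all large $N$.
\end{prop}

\begin{proof}
It is enough to consider, for each integer $j\ge2$, the set
\[
E=\mathcal M\cap\{1/j\le a\le j,\ |H|\ge1/j,\ |\phi|\le j\}.
\]
Once a solution has entered $E$, the function $\ln a$ decreases, and it does so at a rate of at least $1/j$ while the solution is in $E$. So no solution spends more than $T=2j\ln j$ in $E$.

On $\mathcal M$, inequality \eqref{eq:ray} gives
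\[
\frac{\dd\ln|H|}{\dd N}=-\frac{\dot H}{H^2}\ge\Big|\frac{\dd\phi}{\dd N}\Big|^2-1 .
\]
Consider a solution starting in $E$ at $N=N_0$, and suppose that $Q\le1$ at some later value $N$. Then $|H|\le e^{3N}$ there. By the Cauchy--Schwarz inequality, on all of $[N_0,N]$ we have
\[
|\phi-\phi(0)|^2\le(N-N_0)\,(3N+\ln j+N-N_0).
\]
Hence $|\phi|\le3N$ on $[N_0,N]$, provided $N$ exceeds a constant depending only on $j$.

Let $B_m$ be the set of data in $E$ for which $Q<\psi(N)/N$ at some $N\in[2^m,2^{m+1}]$. Put
\[
\eta=2^{-m}\psi(2^m),\qquad L=3\cdot2^{m+1}.
\]
For large $m$ we have $\eta\le1$, and $Q\ge\sqrt3j^{-4}\ge2\eta$ on $E$. Lemma \ref{lem:flux} then gives
\[
\mu(B_m)\le T\omega_n^2\big(12\,\psi(2^m)\big)^n .
\]
These bounds are summable, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{The case $k>0$}
A closed model might bounce infinitely often before the time $t_s$. A second use of Lemma \ref{lem:flux} shows that this almost never happens.

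\begin{prop}\label{prop:closed}
Let $k>0$. For almost every datum with $t_s<\infty$, we have $\dot a\to-\infty$ as $t\to t_s$.
\end{prop}

\begin{proof}
If $\inf a>0$, this follows from Lemma \ref{lem:cont}. For the other case, it is enough to consider, for each integer $T\ge1$, the set
\[
E=\{t_s\le T,\ \inf_{[0,t_s)}a=0,\ a(0)\ge1/T,\ H(0)\le T,\ |\phi(0)|\le T\}.
\]
Since $t_s\le T$ on $E$, no solution spends more than $T$ in it. For large $m$, let $t_m$ be the first time at which $a=e^{-m}$, so that $t_m\to t_s$. Put $\eta_m=e^{-3m/2}$, and let $B_m$ be the set of data in $E$ with $Z(t)\le\eta_m$ for some $t\le t_m$.

At such a time $a\ge e^{-m}$, so $H(t)\ge-e^{3m/2}$. Integrating \eqref{eq:ray}, we obtain
\[
\int_0^t|\dot\phi|^2\,\dd t'\le T+e^{3m/2}+kTe^{2m}.
\]
Hence $|\phi|\le Ce^m$ on $[0,t]$, with $C$ depending only on $T$ and $k$. Also $Z(0)\ge\sqrt{3k}\,T^{-2}\ge2\eta_m$ for large $m$. Lemma \ref{lem:flux} gives $\mu(B_m)\le C'e^{-nm/2}$. By the Borel--Cantelli lemma, almost every datum in $E$ satisfies $Z>\eta_m$ on $[0,t_m]$ for all large $m$.

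For such a datum, at every $t\in[t_{m-1},t_m]$ with $a(t)\le e^{1-m}$ we have
\[
\dot a_-^2>\tfrac13e^{m-4}-k .
\]
The right-hand side is positive for large $m$. So $a$ cannot climb back to the value $e^{1-m}$ that it has at $t_{m-1}$, and the inequality holds on all of $[t_{m-1},t_m]$. Therefore $\dot a\to-\infty$.
\end{proof}

We can now collect these results.

\begin{teo}\label{thm:main}
Let $V\in C^2(\R^n)$ be arbitrary, and let $\psi$ satisfy \eqref{eq:test}. Outside a set of data of measure zero, every collapsing solution of \eqref{eq:efe} has the following properties.
\begin{enumerate}
\item[(i)] $t_s<\infty$. As $t\to t_s$, we have $\dot a\to-\infty$, $H\to-\infty$ and $\epsilon\to+\infty$. In particular, $a$ eventually decreases to a limit $a_s\ge0$.
\item[(ii)] If $a_s=0$, then
\[
\lim_{t\to t_s}\frac{N\,a^3|H|}{\psi(N)}=+\infty .
\]
\item[(iii)] If $V$ is bounded below, then $a_s=0$. Moreover, for every $\delta>0$ and all $t$ close to $t_s$,
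\[
\frac{t_s-t}{|\ln(t_s-t)|^{1+\delta}}\le a^3\le C\,(t_s-t).
\]
\end{enumerate}
\end{teo}

\begin{proof}
If $k=0$, every collapsing solution eventually enters $\mathcal M$, by Lemma \ref{lem:cont}. If $k>0$, almost every one does, by Proposition \ref{prop:closed}. The maps $\Phi_t$ with rational $t$ preserve null sets, so we may assume that the datum lies in $\mathcal M$.

Suppose that $a_s>0$. If $k=0$, then $H\le H(0)<0$ forces $t_s<\infty$, and if $k>0$ this holds by definition. So (i) follows from Lemma \ref{lem:cont}.

Suppose that $a_s=0$. On $\mathcal M$ we have $Q^2\le6a^6H^2$. Proposition \ref{prop:rate}, applied to $j\psi$ for $j=1,2,\dots$, gives (ii). Applied to the functions $jN^{-1/j}$, it shows that for every $\delta>0$ we eventually have
\begin{equation}\label{eq:crude}
a^3|H|\ge N^{-1-\delta}.
\end{equation}
Hence $t_s=\int\dd N/|H|<\infty$ and $|\dot a|\ge e^{2N}N^{-2}\to\infty$. This proves (i).

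If $V$ is bounded below, then $|\dot v|=3a^3|H|$ is bounded, by Remark \ref{rem:upper}. As $H\to-\infty$, we get $v\to0$ and $v\le C(t_s-t)$. Integrating \eqref{eq:crude} gives $t_s-t\le v|\ln v|^{1+\delta}$ for small $v$. Since $\delta$ is arbitrary, (iii) follows.
\end{proof}

In the setting of \cite{GGM}, condition \eqref{eq:test} is also necessary for (ii) to hold for all potentials.

\begin{teo}\label{thm:sharp}
Let $n=1$, $k=0$ and $U=V$. If $\int_1^\infty\psi(N)\,\dd N/N=\infty$, there is an even, positive potential $V\in C^\infty(\R)$ for which almost every collapsing solution satisfies
\[
\liminf_{t\to t_s}\frac{N\,a^3|H|}{\psi(N)}=0 .
\]
\end{teo}

The construction is given in Appendix \ref{sec:app}. For example, the lower bound $a^3|H|\ge1/(N\ln^\alpha N)$ holds generically for every potential if and only if $\alpha>1$.

Under a bound on the size of $V$ alone, we recover all the conclusions of \cite[Theorem 4.12]{GGM}, for any curvature and any number of fields.

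\begin{cor}\label{cor:kin}
Consider the models \eqref{eq:g} without fluids, and suppose that $-C\le V\le Ce^{2\sqrt3\lambda|\phi|}$ with $0\le\lambda<1$. Then, for almost every collapsing solution, $a^3|H|$ has a finite positive limit, $|\dot\phi|\to\infty$ and $V/|\dot\phi|^2\to0$.
\end{cor}

\begin{proof}
By \eqref{eq:con} and Theorem \ref{thm:main},
\[
|\dd\phi/\dd N|^2\le3+3k/\dot a^2+2C/H^2\to3 .
\]
So $|\phi|\le(\sqrt3+o(1))N$. It follows that $v^2V$, $G$ and $v\,\partial_vG$ decay exponentially in $N$, while $Q\ge N^{-2}$ by \eqref{eq:crude}. Hence $\dd\ln Q/\dd N=-3v\,\partial_vG/Q^2$ is integrable. Therefore $Q$, $|p|$ and $\sqrt3a^3|H|$ tend to the same positive limit.
\end{proof}

\section{Qualitative analysis of the scalar field}\label{sec:field}

In this section $n=1$, $k=0$, $U=V$ and $H<0$, and we assume $V\ge-C_0$ with $C_0>0$. An \emph{orbit} is a solution up to time translation and rescaling of $a$. We use the variables
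\[
s=\sqrt3\,\phi,\qquad h=\sqrt\epsilon=\sqrt3|H|,\qquad x=\dot\phi/h,\qquad\tau=3N,
\]
and regard $V$ as a function of $s$. Then $Q=e^{-\tau}h$, and
\begin{equation}\label{eq:sys}
\frac{\dd s}{\dd\tau}=x,\qquad\frac{\dd\ln h}{\dd\tau}=x^2,\qquad1-x^2=\frac{2V}{h^2}.
\end{equation}
Put $W=Ve^{-2|s|}$. We call the end $+\infty$ of the real line \emph{subcritical} if $W$ is bounded and integrable on $(0,\infty)$. The same definition applies to $-\infty$, with the half-line $(-\infty,0)$.

\begin{lem}\label{lem:alt}
Suppose that $h\to\infty$. Then either $\dot\phi$ is eventually nonzero and $\phi$ tends to $+\infty$ or $-\infty$, or else $\limsup\phi=+\infty$ and $\liminf\phi=-\infty$.
\end{lem}

\begin{proof}
The field is not constant. By uniqueness, $V'\ne0$ at every zero of $\dot\phi$. So these zeros are simple, and $h$ is strictly increasing. If $\dot\phi(t_1)=0$ and $t<t_1$, then
\[
2V(\phi(t_1))=h(t_1)^2>h(t)^2\ge2V(\phi(t)).
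\]
Thus $\phi(t_1)$ is a value not taken before. If there are infinitely many zeros, it follows that the successive maxima of $\phi$ increase and the successive minima decrease. Since $V\to\infty$ along both sequences, both diverge.

Otherwise $\phi$ is eventually monotone. By Remark \ref{rem:upper}, $\tau\to\infty$. A finite limit of $\phi$ would give $x^2\to1$, which contradicts $\dd s/\dd\tau=x$.
\end{proof}

On an arc where $\dot\phi>0$ and $s\ge0$, we take $s$ as the independent variable, as in the Hamilton--Jacobi formulation \cite{SB}. Put $w=he^{-s}$. From \eqref{eq:sys},
\begin{equation}\label{eq:w}
wx=\sqrt{w^2-2W},\qquad w'=w(x-1),\qquad(w^2)'=-\frac{4W}{1+x}.
\end{equation}
Since $x\le1$ where $W\ge0$, and $x>1$ where $W<0$, we have
\begin{equation}\label{eq:wb}
-4|W|\le(w^2)'\le-2W .
\end{equation}
Part (c) of the next lemma uses a comparison of the kind made in \cite{H}.

\begin{lem}\label{lem:escape}
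\begin{enumerate}
\item[(a)] If a solution tends to $+\infty$ with $\dot\phi>0$, then the end $+\infty$ is subcritical. Moreover, $w$ has a finite limit $w_\infty$, and $w_\infty^2\ge2\limsup_{s\to+\infty}W\ge0$.
\item[(b)] If the end $+\infty$ is subcritical, a solution that crosses $s=0$ with $\dot\phi>0$ and sufficiently large $h$ has $\dot\phi>0$ from then on.
\item[(c)] Two different orbits as in \textup{(a)} have different values of $w_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:wb}, $w(s)^2+2\int_{s_0}^sW\le w(s_0)^2$. Since $W\ge-C_0e^{-2s}$, it follows that $W$ is integrable and $w$ is bounded. As $2W<w^2$, the function $W$ is bounded too. Finally, \eqref{eq:wb} shows that $(w^2)'$ is integrable.

(b) Let $h_0$ be the value of $h$ at the crossing. As long as $\dot\phi>0$, we have
\[
w^2x^2=w^2-2W\ge h_0^2-4\|W\|_{L^1(0,\infty)}-2\|W\|_{L^\infty(0,\infty)} .
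\]
If the right-hand side is positive, $\dot\phi=e^swx$ cannot reach zero.

(c) By uniqueness we may assume that $D=w_2-w_1>0$ on a half-line. By \eqref{eq:w},
\[
\frac{D'}D=\frac{w_1+w_2}{w_1x_1+w_2x_2}-1 .
\]
This is nonnegative where $V\ge0$. Where $V<0$ we have $1<x_2<x_1$, so
\[
\frac{D'}D\ge\frac1{x_1}-1\ge\frac{1-x_1^2}2\ge-\frac{C_0}{h_1^2}.
\]
On that set $h_1'\ge h_1$, whence $\int_{\{V<0\}}h_1^{-2}\dd s\le\int h_1^{-3}\dd h_1<\infty$. Therefore $D$ is bounded away from zero.
\end{proof}

By Theorem \ref{thm:main}, the next result applies to almost every collapsing solution.

\begin{teo}\label{thm:field}
Let $V\in C^2(\R)$ be bounded below, and consider the collapsing solutions with $\epsilon\to\infty$.
\begin{enumerate}
\item[(a)] If neither end is subcritical, all of them oscillate infinitely often, with $\limsup\phi=+\infty$ and $\liminf\phi=-\infty$.
\item[(b)] If at least one end is subcritical, all of them are eventually monotone and tend to a subcritical end. Apart from at most one orbit for each end, $|\dot\phi|\to\infty$, the function $|\phi|+\sqrt3\ln a$ converges, and $a^3|H|$ has a finite positive limit. For these solutions, $V/\dot\phi^2\to0$ if and only if $W\to0$ at the end in question.
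\end{enumerate}
In particular, $|\dot\phi|\to\infty$ for almost every collapsing solution if and only if at least one end is subcritical.
\end{teo}

\begin{proof}
Lemma \ref{lem:escape} applies to the end $-\infty$ by reflection. Part (a) follows from Lemmas \ref{lem:alt} and \ref{lem:escape}(a).

In case (b), an oscillating solution would cross $s=0$ in both directions with arbitrarily large $h$. Lemma \ref{lem:escape}(b) excludes this. So the solution tends monotonically to a subcritical end, say $+\infty$. By Lemma \ref{lem:escape}(c), all such orbits but at most one satisfy $w_\infty^2>2\limsup W\ge0$. For these, $x^2=1-2W/w^2$ is eventually bounded away from zero, and so $\dot\phi=xh\to\infty$. Next,
\[
\Big|\frac{\dd(\tau-s)}{\dd s}\Big|=\Big|\frac1x-1\Big|\le C|W|
\]
is integrable. Hence $\tau-s$ converges, and $Q=we^{s-\tau}$ has a positive limit. The assertion about $V/\dot\phi^2$ follows from the identity $V/\dot\phi^2=W/(w^2-2W)$.
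\end{proof}

\subsection{Examples}

\begin{ex}
Let $V=e^{2\sqrt3|\phi|}|\phi|^{-\alpha}$ for large $|\phi|$. Then $|V'|/(2\sqrt3V)\to1$, the value excluded in \cite{GGM} and \cite[Theorem 5.2]{CG}. If $\alpha>1$, the generic solution is monotone and dominated by kinetic energy. If $\alpha\le1$, it oscillates infinitely often.
\end{ex}

\begin{ex}
For $V=e^{\phi^2}$, almost every collapsing solution oscillates infinitely often and becomes singular in finite time, with $a=(t_s-t)^{1/3+o(1)}$. The same holds for every potential that is bounded below and has no subcritical end. Together with Theorem \ref{thm:bh}(b) below, this confirms for almost all data the behaviour that Foster \cite{F2} proposed for steep wells, when the potential is defined on the whole line.
\end{ex}

\begin{ex}
Without a lower bound on $V$, the case $a_s>0$ of Theorem \ref{thm:main} does occur on an open set. Take $h_1=e^{s^3}$ and $2V=h_1^2-h_1'^2<0$ for $s\ge1$. Then $h_1$ solves \eqref{eq:sys}, with $x_1=3s^2$. Consider a solution with $\dot\phi>0$ and $h=Kh_1$ at $s=1$, where $K>1$. It satisfies $h>h_1$ and $x^2-1=(x_1^2-1)h_1^2/h^2$. So $x<x_1$, the ratio $h/h_1$ decreases, and $x\ge x_1/K$. Hence $\tau=\int\dd s/x$ stays bounded.
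\end{ex}

\section{Gravitational collapse models}

A model of a collapsing star is obtained by cutting \eqref{eq:g} at a comoving radius $r=r_b$ and joining it to a generalized Vaidya exterior \cite{G,GGM,CG}. The Misner--Sharp mass $M$ is continuous across the junction. In the interior it satisfies $2M/(ra)=r^2(\dot a^2+\kappa)$. The sphere of radius $r$ is therefore trapped when
\[
\dot a<0\qquad\text{and}\qquad r^2(\dot a^2+\kappa)>1 .
\]
We use the terminology of \cite[Section 5]{GGM}. A singular solution ends in a \emph{naked singularity} if $\dot a$ stays bounded, so that a small enough star contains no trapped sphere. It ends in a \emph{black hole} if $\dot a$ is unbounded below, so that the boundary becomes trapped whatever the value of $r_b$. This criterion involves only the interior and its boundary.

\begin{teo}\label{thm:bh}
Consider the models \eqref{eq:g} with any curvature $\kappa$, any number of scalar fields, any $C^2$ potential, and any of the fluids of Remark \ref{rem:models}. Outside a set of data of measure zero, every collapsing solution ends in a black hole. More precisely:
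\begin{enumerate}
\item[(a)] every sphere with $r>0$ is trapped at all times close to $t_s$;
\item[(b)] $\int_0^{t_s}\dd t/a<\infty$, so that the singularity is spacelike;
\item[(c)] the Kretschmann scalar diverges as $t\to t_s$.
\end{enumerate}
If $\kappa\le0$ and $r_b$ is fixed, the data for which the boundary becomes trapped also form an open and dense subset of $\mathcal C_-$.
\end{teo}

\begin{proof}
Part (a) follows from $\dot a\to-\infty$. Part (b) is clear if $a_s>0$. Otherwise, \eqref{eq:crude} gives
\[
\int\frac{\dd t}a=\int\frac{\dd N}{a|H|}\le C+\int_1^\infty N^2e^{-2N}\dd N<\infty .
\]
The Kretschmann scalar equals $12[(\ddot a/a)^2+H^4(1+\kappa/\dot a^2)^2]$, which proves (c). Finally, becoming trapped at some time is an open condition on the data, and a set of full measure is dense.
\end{proof}

In the setting of Theorem \ref{thm:field}(b) more is true. Every singular solution has $\epsilon\to\infty$, by Lemma \ref{lem:cont}, so at most two orbits end in a naked singularity.

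\subsection{Examples of non-generic situations}
We return to the case $n=1$, $k=0$, $U=V$.

\begin{ex}
The exceptional set need not be empty. For $V=e^{2\sqrt3\lambda\phi}$ with $0<\lambda<1$, there is a solution with $x\equiv\lambda$, on which $|H|$ is proportional to $a^{-3\lambda^2}$. For $\lambda^2\le1/3$ it ends in a naked singularity, as in \cite{G,GJ}.
\end{ex}

\begin{ex}
In Theorem \ref{thm:main}, measure cannot be replaced by Baire category: there is a smooth positive potential for which $t_s=\infty$ on a residual set of contracting data. The set $\{t_s=\infty\}$ is a $G_\delta$, so it is enough to make it dense.

Let $z_1,z_2,\dots$ be dense in the $(\phi,\dot\phi)$ plane. Suppose that we have a smooth positive potential for which the solutions through $z_1,\dots,z_{j-1}$ keep $s$ in a compact interval $J\supset[-j,j]$. We will not change $V$ on $J$ again. If the solution through $z_j$ has $s$ bounded, we only enlarge $J$.

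Otherwise, say that $s$ is unbounded above. Choose $s_1$ to the right of $J$ and of the initial position, such that the solution first reaches $s_1$ with $\dot\phi>0$. Near $s_1$ we have $0<h'<h$ and $2V=h^2-h'^2$. Continue $h$ smoothly from the left of $s_1$, so that $0<h'<h$ on $[s_1,s_1+1)$ and $h'(s_1+1)=0$. Redefine $2V=h^2-h'^2$ on $[s_1,s_1+1]$, and extend $V$ smoothly and positively to the right. Beyond $s_1$ the solution now obeys $\dot s=\sqrt3\,h'(s)$, so it never reaches $s_1+1$. We then enlarge $J$ to contain its range.

For the limiting potential, the solution through each $z_j$ has $\phi$ bounded. By Lemmas \ref{lem:cont} and \ref{lem:alt}, it has $t_s=\infty$.
\end{ex}

\section{Discussion and Conclusions}

For homogeneous and isotropic scalar fields, the absence of generic naked singularities does not depend on the potential. The results of \cite{GGM,CG,F1} reach this conclusion by identifying the state that the generic solution approaches, and their conditions on $V$ serve that purpose. Theorem \ref{thm:field} shows exactly when a potential bounded below lets the field escape monotonically. The horizon forms in either case, because the flux of Liouville measure towards slow collapse is too small. In particular, a potential bounded below can change the law $a^3\sim t_s-t$ of a massless field only by logarithmic factors.

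The rate $1/N$ recalls Misner's adiabatic law for the Mixmaster universe \cite{M}. In fact, Bianchi class A models are of the form \eqref{eq:efe}. The two anisotropy parameters $\beta$ count as additional fields, and the spatial scalar curvature is $a^{-2}\mathcal R(\beta)$. Here $\mathcal R\le\mathcal R_0$ for a constant $\mathcal R_0\ge0$, which can be taken to be zero except in type IX \cite{WE}. One takes $k=\mathcal R_0/6$ and adds $\frac14(\mathcal R_0-\mathcal R)a^{-2}$ to $U$. Theorem \ref{thm:main} then bounds the mean curvature of these models, for an arbitrary potential. It does not by itself give them particle horizons, which depend on the individual scale factors.

Some questions remain open. We have proved that the test \eqref{eq:test} is exact only for one field, and Theorem \ref{thm:field} requires $V$ to be bounded below. We have not addressed inhomogeneous self-interacting fields, the problem raised at the end of \cite{GGM}.

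\appendix

\section{Potentials with the slowest generic collapse}\label{sec:app}

We prove Theorem \ref{thm:sharp}, using the variables of Section \ref{sec:field}. The potential will be a steep well whose walls contain stretches of almost critical slope. A solution that turns round on such a stretch loses a large factor in $Q$.

Call a smooth function $S:[1,\infty)\to[1,\infty)$ \emph{admissible} if $S(\ell)=\ell$ near $1$, $S'\ge1$ and $S(\ell)\le5\ell$. Fix a smooth, even, convex function $u$ on $[-1,1]$ that equals $2|s|$ for $|s|\ge1/2$. Extend it by $u(s)=|s|+S^{-1}(|s|)$ for $|s|\ge1$, and set
\[
V=\tfrac12e^{2u}.
\]
For $s\ge0$ we have $2W=e^{2b}$, where $b=u-s$. The function $b$ is at most $1$ on $[0,1]$ and equals $S^{-1}$ on $[1,\infty)$. In particular, neither end is subcritical. For $s\ge1$ we have $u'=1+1/S'\in(1,2]$. Since $V>0$, we have $|x|<1$, and the field equations give
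\begin{equation}\label{eq:x}
\frac{\dd x}{\dd\tau}=-(1-x^2)(u'-x),\qquad\frac{\dd\ln Q}{\dd\tau}=-(1-x^2).
\end{equation}

\begin{lem}\label{lem:return}
There is $\ell_*\ge2$, independent of $S$, with the following property. A solution that leaves $s=0$ with $\ln h=\ell\ge\ell_*$ returns to $s=0$, with $\ln h=F(\ell)$. The function $F$ is smooth, and:
\begin{enumerate}
\item[(a)] $F(\ell)$ depends only on the restriction of $S$ to $[1,\ell]$;
\item[(b)] during the excursion, $Q$ is divided by $F'(\ell)$;
\item[(c)] $2\ell\le F(\ell)\le11\ell$ and $F'(\ell)\ge2$;
\item[(d)] if $S'$ equals a constant $M\le\ell$ on $[\ell-2\ln\ell,\ell]$, then $F'(\ell)=(1+2M)\,e^{O(\ell^{-3})}$, with an absolute implied constant.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, let the solution leave with $x>0$. Put $s_1=S(\ell-2\ln\ell)\le5\ell$. On the way out, \eqref{eq:w} and \eqref{eq:wb} give
\[
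-2e^{2b}\le(w^2)'\le0,\qquad w(0)=e^\ell,\qquad1-x^2=e^{2b}/w^2 .
\]
On $[0,s_1]$ we have $e^{2b}\le\ell^{-4}e^{2\ell}$. Hence $w^2\ge(1-10\ell^{-3})e^{2\ell}$ and $1-x^2\le2\ell^{-4}$ there, and the solution reaches $s_1$.

For $s\ge1$, \eqref{eq:x} gives $\dd x/\dd\tau\le-(1-x^2)(1-x)$. So $x$ decreases through zero, and the solution comes back to $s_1$. At the turning point $e^{2b}=w^2\le e^{2\ell}$, so $s\le S(\ell)$. This proves (a). On the way back $h$ is larger than before, so again $1-x^2\le2\ell^{-4}$ on $[0,s_1]$, and the solution returns to $s=0$ transversally. Moreover,
\[
F(\ell)-\ell=\int|x|\,|\dd s|\in\big[2s_1(1-2\ell^{-4}),\,2S(\ell)\big]\subset[\ell,10\ell].
\]

Put $x=\tanh\theta$. In the $(s,\theta)$ plane the flow has vector field $(\tanh\theta,\ \tanh\theta-u')$, with divergence $1-x^2$. Its flux through the line $s=0$ is $|\tanh\theta\,\dd\theta|=|\dd\ln h|$. By Liouville's formula,
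\[
|F'(\ell)|=\exp\int(1-x^2)\,\dd\tau,
\]
where the integral is over the excursion. As $F'$ never vanishes and $F\to\infty$, we have $F'>0$. Now (b) follows from \eqref{eq:x}.

The two passages through $[0,s_1]$ contribute $O(\ell^{-3})$ to this integral. Let $x_1=1-O(\ell^{-4})$ and $x_2=-1+O(\ell^{-4})$ be the values of $x$ at the two crossings of $s_1$. By \eqref{eq:x}, the rest of the excursion contributes
\[
\int_{x_2}^{x_1}\frac{\dd x}{u'-x}.
\]
Since $u'\le2$, this is at least $\ln3-O(\ell^{-4})$, which completes (c). In case (d) we have $u'=1+1/M$ on this part, and the integral equals $\ln(1+2M)+O(M\ell^{-4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We may assume that $\psi\le1$. We keep $S(\ell)=\ell$ on $[1,\ell_*]$, which fixes $\ell^*=F(\ell_*)$, and we put $I=[\ell_*,\ell^*]$. For $\ell\in I$ we have $2^m\le F^m(\ell)\le11^{m+1}\ell_*$. Set
\[
\psi_m=\psi(11^{m+2}\ell_*),\qquad r_m(\ell)=\frac{F^m(\ell)}{\psi(F^m(\ell))\,(F^m)'(\ell)} .
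\]
By hypothesis $\sum\psi_m=\infty$. We construct $S$ so that
\begin{equation}\label{eq:goal}
\liminf_{m\to\infty}r_m(\ell)=0\qquad\text{for almost every }\ell\in I .
\end{equation}

\emph{The construction.} We start from $S(\ell)=\ell$ and proceed in stages $j=1,2,\dots$. Each stage consists of finitely many steps, labelled by increasing integers $m$. Step $m$ changes $S'$ only inside $F^m(I)$. By Lemma \ref{lem:return}(a), it does not change $F^i|_I$ for $i\le m$.

At the beginning of stage $j$, we have $S'=1$ outside a compact set. By Lemma \ref{lem:return}(d), there is $K\ge1$ such that $K^{-1}\le3^{-m}(F^m)'\le K$ on $I$ for all $m$. Put $\vartheta=1/(500K^2j)$, and take a large $m_0$, exceeding all the labels used so far. Define
\[
c_{m_0}=\ell^*-1/j,\qquad c_{m+1}=c_m-\vartheta\psi_m .
\]
Let $m_1$ be the first index with $c_{m_1}<\ell_*+1/j$. It exists because $\sum\psi_m=\infty$, and $c_{m_1}\ge\ell_*$.

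For $m=m_0,\dots,m_1-1$ in turn, let
\[
A_m=F^m([c_{m+1},c_m])=[\alpha_m,\alpha_m+\Delta_m],\qquad M_m=1+\alpha_m/\Delta_m .
\]
If $\Delta_m<3$, we do nothing. Otherwise we change $S'$ smoothly inside $A_m$, so that $1\le S'\le M_m$ on $A_m$ and $S'=M_m$ at distance at least $1$ from its endpoints.

This step raises $S$ by at most $\alpha_m$. We have $F^m(\ell_*)\le\alpha_m\le F^{m+1}(\ell_*)$, and the numbers $F^m(\ell_*)$ at least double at each step. Hence
\[
S(\ell)-\ell\le\sum_{\alpha_m\le\ell}\alpha_m\le3\ell .
\]
So $S$ remains admissible after every step. The changes are locally finite, so the final $S$ is admissible too.

\emph{Solutions not yet slowed down.} We claim that, if $m_0$ is large enough,
\begin{equation}\label{eq:dist}
(2K)^{-1}\le3^{-m}(F^m)'\le2K\quad\text{on }[\ell_*,c_m],\qquad m_0\le m\le m_1 .
\end{equation}
Put $D_m=2\ln(11^{m+1}\ell_*)+2$. Let $\ell\in[\ell_*,c_{m+1}]$ and $y=F^m(\ell)$. Then $y\le\alpha_m$. The intervals changed earlier in this stage lie to the left of $y$, at a distance of at least
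\[
F^{m-1}(\ell^*)-F^{m-1}(\ell^*-1/j)\ge2^{m-1}/j .
\]
Those changed in earlier stages lie at a distance of at least $2^m$ minus a constant. Both distances exceed $D_m$ when $m_0$ is large. So Lemma \ref{lem:return}(d), with $M=1$, gives $F'(y)=3e^{O(8^{-m})}$. Multiplying these estimates proves \eqref{eq:dist}.

\emph{Solutions slowed down at step $m$.} Let $\ell\in[c_{m+1},c_m]$, and suppose that $y=F^m(\ell)$ is at distance more than $D_m$ from both endpoints of $A_m$. Then $\Delta_m\ge3$ and $M_m\le\alpha_m\le y$. So Lemma \ref{lem:return}(d) gives $F'(y)\ge\alpha_m/\Delta_m$. By \eqref{eq:dist} we have $\Delta_m\le2K3^m\vartheta\psi_m$, and hence
\[
(F^{m+1})'(\ell)\ge\frac{3^m}{2K}\cdot\frac{\alpha_m}{\Delta_m}\ge\frac{\alpha_m}{4K^2\vartheta\psi_m}.
\]
Also $F^{m+1}(\ell)\le F^{m+2}(\ell_*)\le121\alpha_m$ and $\psi(F^{m+1}(\ell))\ge\psi_m$. Therefore
\[
r_{m+1}(\ell)\le484K^2\vartheta\le1/j .
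\]
By \eqref{eq:dist}, the points of $I$ for which stage $j$ gives no such inequality have measure at most
\[
\frac2j+\sum_{m\ge m_0}4KD_m3^{-m}\le\frac3j,
\]
again for large $m_0$. Almost every $\ell\in I$ therefore obtains the inequality in infinitely many stages. This proves \eqref{eq:goal}.

\emph{Conclusion.} By Theorems \ref{thm:main} and \ref{thm:field}(a), almost every collapsing solution crosses $s=0$ with $\ln h\ge\ell_*$. At this crossing $\ln h=F^i(\ell)$ for some $i\ge0$ and $\ell\in I$. The flow is transversal to $s=0$, so a null set of values of $\ell$ corresponds to a null set of data. We may thus assume that $\liminf r_m(\ell)=0$.

At the later crossings, $\ln h=F^m(\ell)$ and $Q=c/(F^m)'(\ell)$, where $c>0$ is a constant. By \eqref{eq:crude}, for almost every solution we eventually have $\ln h=3N+\ln Q\ge N$. Since $\psi$ is nonincreasing, it follows that $NQ/\psi(N)\le c\,r_m(\ell)$ at all late crossings. As $Q=\sqrt3a^3|H|$, the theorem is proved.
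\end{proof}

\end{document}
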